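\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\potimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title{Integrating the Gauss-Manin Connection by Doubling the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yashinski's theorem that the Gauss-Manin connection is integrable for the deformation of smooth noncommutative tori, including the formulas for parallel translation and for the Chern-Connes pairing. In a suitable basis the connection is $d/dt$ plus a constant operator with quadratic coefficients, and doubling the lattice $\Z^n$ shows that only one term of this operator contributes to homology.
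\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The problem considered here is to follow periodic cyclic classes through the family of smooth noncommutative $n$-tori $\A_{t\Theta}$, which begins at $t=0$ with $C^\infty(\T^n)$. Getzler's Gauss-Manin connection \cite{Getzler} prescribes how the classes should move with $t$. It acts on an infinite-dimensional complex, however, and no general theorem solves the resulting differential equation.

Yashinski \cite{Yashinski,YashinskiJNCG} proved that for noncommutative tori the connection is integrable on periodic cyclic homology and cohomology, and he computed it. If $\g$ is the span of the canonical derivations, the characteristic map $\gamma$ identifies $\Lambda^\bullet\g$ with $HP^\bullet(\A_{t\Theta})$, and
\[ \nabla^{GM}[\gamma(\omega)] = [\gamma(\Omega\wedge\omega)], \]
where $\Omega\in\Lambda^2\g$ is the bivector determined by $\Theta$. Parallel translation therefore gives an explicit isomorphism $HP^\bullet(C^\infty(\T^n))\cong HP^\bullet(\A_\Theta)$, and the Chern-Connes pairings are polynomials in $t$. The full statement is Theorem~\ref{Theorem-Main} below.

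The proof in \cite{Yashinski} introduces a second connection, built from Getzler's operations in two Hochschild cochains, and uses Connes' calculation of $HP_\bullet(C^\infty(M))$. The two connections are compared by means of higher Cartan homotopy formulas. These also produce an action of $\Lambda^\bullet\g$ on homology, which is then evaluated on characteristic cocycles. Yamashita \cite{Yamashita} and Chakraborty and Yamashita \cite{CY} treat the more general cocycle deformations of graded algebras. They identify the connection, up to homotopy, with a cup product by a group cocycle. For algebraic quantum tori see also \cite[\S6]{LP}.

In this paper we replace these comparisons by a homogeneity argument. Divide each invariant monomial tensor by the trace of the product of its entries. In this basis the differential does not depend on $t$, a Koszul resolution shows that the homology is $\Lambda^\bullet\C^n$, and the connection is $d/dt+M$ for a constant operator $M$. The coefficients of $M$ are quadratic forms in the lattice variables, so the doubling map $\psi$ satisfies
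\[ M\psi = 4\,\psi M. \]
On $\Lambda^m\C^n$, doubling is multiplication by $2^m$. Hence $M$ lowers the exterior degree by exactly two, and only one of its terms can do that. No higher homotopies, cup products or auxiliary connections are needed, and the commutative torus is computed along with the others. Apart from definitions and the naturality of the Chern character, the one input from cyclic theory is the Cartan homotopy formula for a single $1$-cochain, which already underlies the construction of the connection.

Several ingredients are borrowed. The reduction to invariant chains is the one in \cite{Yashinski}, and our rescaling factors appear there as solutions for the second connection. The relation between these chains and group homology goes back to Burghelea \cite{Burghelea} and, with a twist, is central to \cite{Yamashita,CY}. Koszul resolutions were used for smooth algebras by Connes \cite{Connes}. Separating degrees by multiplication by an integer is Lieberman's trick from the theory of abelian varieties \cite{Kleiman}, and a different naturality argument removes unwanted components of a cup product in \cite{Yamashita}. Our contribution is to apply the trick to the connection itself.

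The groups $HP^\bullet(\A_\Theta)$ were first found by Connes \cite{Connes} for $n=2$ and by Nest \cite{Nest} in general, and the polynomial formula for the trace goes back to Elliott \cite{Elliott}. Neshveyev \cite{Neshveyev} gave a short derivation of the invariance of these groups from the Elliott-Natsume-Nest isomorphism \cite{ENN}; that argument does not address the connection.

\section{Preliminaries}

Throughout, $J\subseteq\R$ is an open interval, and the ground ring $R$ is $\C$ or $C^\infty(J)$. Tensor products are completed projective ones. An \emph{equivalence} of complexes is a homotopy equivalence in which all maps and homotopies are continuous and $R$-linear, and \emph{contractible} is meant in the same sense. An equivalence induces topological isomorphisms on homology and on the cohomology of the strong $R$-linear duals.

\subsection{The periodic cyclic complex}

We follow the conventions of \cite{Yashinski}. For a Fr\'echet $R$-algebra $A$, adjoin a new unit $e$ and put $C_0(A)=A$ and $C_m(A)=(A\oplus Re)\potimes_R A^{\potimes_R m}$ for $m\geq1$. Writing tensors as tuples, the differentials are
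\begin{align*}
b(a_0,\ldots,a_m) &= \sum_{i=0}^{m-1}(-1)^i(a_0,\ldots,a_ia_{i+1},\ldots,a_m)+(-1)^m(a_ma_0,a_1,\ldots,a_{m-1}),\\
B(a_0,\ldots,a_m) &= \sum_{i=0}^m(-1)^{im}(e,a_i,\ldots,a_m,a_0,\ldots,a_{i-1}),
\end{align*}
with $B(e,a_1,\ldots,a_m)=0$. The $\Z/2$-graded complex $C_\per(A)=\prod_m C_m(A)$ with differential $b+B$ has homology $HP_\bullet(A)$. Its continuous $R$-linear dual has cohomology $HP^\bullet(A)$.

\subsection{Comparison and perturbation} \label{Section-Comparison}

We use the comparison theorem for resolutions \cite[Ch.~III]{Helemskii} in the following form. Let $\Oo$ be a unital Fr\'echet algebra. Suppose that a Fr\'echet $\Oo$-module has two resolutions by modules of the form $\Oo\potimes X$, each with a continuous $\C$-linear contraction. Then the resolutions are homotopy equivalent through continuous $\Oo$-linear maps and homotopies. (The proof is the usual induction, in which one lifts on $1\otimes X$ using the contraction and extends $\Oo$-linearly.)

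We also need an easy case of the homological perturbation lemma.

\begin{lemma} \label{Lemma-Perturbation}
Let $(W_m)_{m\geq0}$ be Fr\'echet spaces with continuous anticommuting differentials $b$ and $B$ of degrees $-1$ and $+1$, and let $V$ be a finite-dimensional graded space with zero differential. Let $\mu:(W,b)\to V$ be an equivalence with $\mu B=0$, and let $\eta:V\to(W,b)$ be a chain map with $\mu\eta=1$. Then $\mu:(\prod_m W_m,b+B)\to V$ is an equivalence. It has a homotopy inverse $\widetilde\eta$ with $\mu\widetilde\eta=1$ such that, for $v\in V_m$,
\[ \widetilde\eta(v)=\eta(v)+(\text{terms of degree greater than }m). \]
\end{lemma}

\begin{proof}
Let $K=\ker\mu$, which contains the image of $B$. Since $(W,b)=\eta(V)\oplus K$ and $\mu$ is an equivalence, $(K,b)$ has a contraction $h$ of degree $+1$. On $\prod_m K_m$, the operator
\[ T=(b+B)h+h(b+B)=1+(Bh+hB) \]
commutes with $b+B$. It has a continuous inverse, given by a geometric series, because $Bh+hB$ raises the degree. So $k=hT^{-1}$ contracts $(\prod_m K_m,b+B)$. As $(b+B)\eta=B\eta$ takes values in the cycles of this complex, $\widetilde\eta=\eta-kB\eta$ is a chain map. It satisfies $\mu\widetilde\eta=1$, so $\prod_m W_m=\widetilde\eta(V)\oplus\prod_m K_m$ as complexes.
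\end{proof}

\subsection{The Cartan homotopy formula}

A continuous $R$-multilinear map $D:A^k\to A$ defines an operator $I_D=\iota_D+S_D$ on $C_\per(A)$, where
\begin{align*}
\iota_D(a_0,\ldots,a_m)&=(-1)^{k-1}(a_0D(a_1,\ldots,a_k),a_{k+1},\ldots,a_m),\\
S_D(a_0,\ldots,a_m)&=\sum_{i=1}^{m-k+1}\ \sum_{l=0}^{m-i-k+1}(-1)^{i(k-1)+l(m-k+1)}\\
&\qquad (e,a_{m-l+1},\ldots,a_m,a_0,\ldots,D(a_i,\ldots,a_{i+k-1}),\ldots,a_{m-l}).
\end{align*}
Both vanish if $m<k$, and $S_D$ vanishes if $a_0=e$. The signs in $S_D$ will play no part in our calculations. For $k=1$, set $D(e)=0$ and
\begin{gather*}
L_D(a_0,\ldots,a_m)=\sum_{i=0}^m(a_0,\ldots,D(a_i),\ldots,a_m),\\
(\delta D)(a,a')=D(a)a'+aD(a')-D(aa').
\end{gather*}
The formula of Rinehart \cite{Rinehart} and Getzler \cite{Getzler} then reads
\begin{equation} \label{Equation-Cartan}
(b+B)I_D+I_D(b+B)=L_D-I_{\delta D}.
\end{equation}

\subsection{The Gauss-Manin connection} \label{Section-GM}

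Let $A_J=C^\infty(J,X)$ be a Fr\'echet $C^\infty(J)$-algebra, with fibers $A_t$ all having the underlying space $X$. Unless we say otherwise, its cyclic complex is taken over $R=C^\infty(J)$. Since $C^\infty(J,X)=R\potimes X$ \cite[Theorem~44.1]{Treves}, a chain is then a smooth family of chains of the fibers. The cochain $E=\delta(d/dt)$ is $R$-bilinear, and the \emph{Gauss-Manin connection} is
\[ \nabla_{GM}=\frac{d}{dt}-I_E. \]
On cochains one uses the dual connection $(\nabla^{GM}\phi)(c)=\frac{d}{dt}\phi(c)-\phi(\nabla_{GM}c)$.

We recall why it has its two basic properties; compare \cite{Yamashita,YashinskiJNCG}. Let $\rho$ be the natural chain map from the cyclic complex of $A_J$ over $\C$ to the one over $R$. Formula \eqref{Equation-Cartan} over $\C$, with $D=d/dt$, gives
\[ \nabla_{GM}\,\rho=\rho\,\big((b+B)I_D+I_D(b+B)\big). \]
The image of $\rho$ is dense, so $\nabla_{GM}$ commutes with $b+B$. Moreover $\nabla_{GM}$ sends the image of any cycle to a boundary. The Chern character \cite[Ch.~8]{Loday} of a class $x$ in the algebraic $K$-group $K_i(A_J)$, $i=0,1$, is the image under $\rho$ of its Chern character over $\C$. Hence
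\begin{equation} \label{Equation-ChernFlat}
\nabla_{GM}(\ch x)=0 \quad\text{in } HP_i(A_J).
\end{equation}

As in \cite{Yashinski}, a locally convex $C^\infty(J)$-module with a connection is \emph{integrable} if it is topologically isomorphic, compatibly with the connections, to $(C^\infty(J,Y),d/dt)$ for a complete Hausdorff locally convex space $Y$.

\section{The deformation of the torus}

Fix $n\geq1$ and a real skew-symmetric $n\times n$ matrix $\Theta=(\theta_{jk})$. Write $\alpha=(\alpha^1,\ldots,\alpha^n)$ for a point of $\Z^n$, and define the bilinear form
\[ \kappa(\alpha,\beta)=2\pi i\sum_{j>k}\theta_{jk}\,\alpha^j\beta^k. \]
The algebra $A_t=\A_{t\Theta}$ is the space $\Sch(\Z^n)$ of series $\sum c_\alpha u^\alpha$ with rapidly decreasing coefficients, with the product
\[ u^\alpha u^\beta=e^{t\kappa(\alpha,\beta)}u^{\alpha+\beta}. \]
It carries the trace $\tau(\sum c_\alpha u^\alpha)=c_0$ and the derivations $\delta_j(u^\alpha)=2\pi i\alpha^ju^\alpha$. These act fiberwise on $A_J=C^\infty(J,\Sch(\Z^n))$. Differentiating the product gives
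\begin{equation} \label{Equation-E}
E(u^\alpha,u^\beta)=-\kappa(\alpha,\beta)\,u^\alpha u^\beta.
\end{equation}

\begin{remark} \label{Remark-Continuity}
Since $\Sch(\Z^p)\potimes\Sch(\Z^q)=\Sch(\Z^{p+q})$, a chain of $A_J$ of a given degree is a family of smooth coefficients $f_{\mathbf a}$ indexed by one or two lattices. The topology is defined by the seminorms $\sum_{\mathbf a}(1+|\mathbf a|)^k\sup_{L}|f_{\mathbf a}^{(r)}|$, with $L\subset J$ compact. Suppose an operator sends the basis vector indexed by $\mathbf a$ to $c_{\mathbf a}(t)$ times a basis vector whose index is linear in $\mathbf a$. It is then continuous provided each $t$-derivative of $c_{\mathbf a}$ grows at most polynomially in $\mathbf a$, locally uniformly in $t$. As $\kappa$ is imaginary, this covers the product of $A_J$. In each degree, the operators that we define below on monomial tensors are finite sums of operators of this kind.
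\end{remark}

Let $V=\Lambda^\bullet\C^n$ and $\g=\operatorname{span}\{\delta_1,\ldots,\delta_n\}$. We regard $\delta_j$ also as the linear form $\alpha\mapsto2\pi i\alpha^j$ on $\C^n$. Then $\Lambda^\bullet\g$ is the dual of $V$, by the rule $(X_1\wedge\cdots\wedge X_m)(v_1\wedge\cdots\wedge v_m)=\det(X_i(v_j))$. Put
\[ \Omega=\frac1{2\pi i}\sum_{j>k}\theta_{jk}\,\delta_j\wedge\delta_k, \qquad\text{so that}\qquad \Omega(\alpha\wedge\beta)=\kappa(\alpha,\beta)-\kappa(\beta,\alpha), \]
and let $N:V\to V$ be the transpose of $\omega\mapsto\Omega\wedge\omega$. It is nilpotent.

In a monomial tensor $(u^{\alpha_0},\ldots,u^{\alpha_m})$ with $m\geq1$, we allow $\alpha_0$ to be the symbol $e$. The conventions are that $u^e=e$, and that $e$ counts as $0$ when added to a lattice point or inserted in $\kappa$. Define $\mu:C_\per(A_J)\to C^\infty(J,V)$ by
\[ \mu(u^{\alpha_0},\ldots,u^{\alpha_m})=\frac1{m!}\,\tau(u^{\alpha_0}\cdots u^{\alpha_m})\,\alpha_1\wedge\cdots\wedge\alpha_m. \]
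Its transpose $\gamma(\omega)=\omega\circ\mu$ is the characteristic map
\[ \gamma(X_1\wedge\cdots\wedge X_m)(a_0,\ldots,a_m)=\frac1{m!}\sum_{\sigma}\sgn(\sigma)\,\tau\big(a_0X_{\sigma(1)}(a_1)\cdots X_{\sigma(m)}(a_m)\big). \]
We write $\mu_t$ and $\gamma_t$ for the corresponding maps on the fiber $A_t$.

\begin{theorem}[Yashinski] \label{Theorem-Main}
For every $\Theta$ the following hold.
\begin{enumerate}
\item[(i)] The maps $\mu$ and $\gamma$ induce isomorphisms of $\Z/2$-graded topological modules
\[ HP_\bullet(A_J)\cong C^\infty(J,V),\qquad C^\infty(J,\Lambda^\bullet\g)\cong HP^\bullet(A_J). \]
Likewise $\mu_t$ and $\gamma_t$ give $HP_\bullet(A_t)\cong V$ and $\Lambda^\bullet\g\cong HP^\bullet(A_t)$.
\item[(ii)] Under these isomorphisms, $\nabla_{GM}=\frac d{dt}-N$ and $\nabla^{GM}=\frac d{dt}+\Omega\wedge{}$.
\item[(iii)] Both connections are integrable. Parallel translation from $s$ to $t$ is $\exp((t-s)N)$ on homology, and on cohomology it is
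\[ [\gamma_s(\omega)]\longmapsto[\gamma_t(\exp(-(t-s)\Omega)\wedge\omega)]. \]
\end{enumerate}
\end{theorem}

Taking $J=\R$, $s=0$ and $t=1$ gives $HP^\bullet(C^\infty(\T^n))\cong HP^\bullet(\A_\Theta)$, with dimension $2^{n-1}$ in each parity. We prove (i) in Section~\ref{Section-Invariant}, and (ii) and (iii) in Section~\ref{Section-Integrating}.

\section{The complex of weight zero} \label{Section-Invariant}

\subsection{Removing the parameter}

Call $\alpha_0+\cdots+\alpha_m$ the \emph{weight} of $(u^{\alpha_0},\ldots,u^{\alpha_m})$. The operators $b$, $B$, $I_{\delta_j}$ and $\nabla_{GM}$ preserve weights. So they respect the topological splitting
\[ C_\per(A_J)=C^0\oplus C' \]
into the chains of weight zero and those supported on nonzero weights. The map $\mu$ vanishes on $C'$.

\begin{lemma} \label{Lemma-Weights}
The complex $C'$ is contractible.
\end{lemma}

\begin{proof}
On weight $\beta$, formula \eqref{Equation-Cartan} gives $(b+B)I_{\delta_j}+I_{\delta_j}(b+B)=2\pi i\beta^j$. So the operator which equals
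\[ \frac1{2\pi i\,\|\beta\|^2}\sum_j\beta^jI_{\delta_j} \]
on weight $\beta\neq0$ is a contraction, where $\|\beta\|$ is the Euclidean norm. It is continuous because $\beta^j/\|\beta\|^2$ is bounded.
\end{proof}

For a monomial tensor of weight zero, put
\[ \langle\alpha_0,\ldots,\alpha_m\rangle=\frac{(u^{\alpha_0},\ldots,u^{\alpha_m})}{\tau(u^{\alpha_0}\cdots u^{\alpha_m})}. \]
The denominator is $\exp\big(t\sum_{i<l}\kappa(\alpha_i,\alpha_l)\big)$, so this rescaling and its inverse are continuous by Remark~\ref{Remark-Continuity}. Thus
\[ C^0=C^\infty(J,W_\per),\qquad W_\per=\prod_mW_m, \]
where $W_m$ is the space of rapidly decreasing combinations of the symbols $\langle\alpha_0,\ldots,\alpha_m\rangle$.

The trace of the product of the entries of a tensor does not change when two neighbors are multiplied, when the entries are rotated, or when $e$ is inserted. Each of these operations therefore takes a symbol to a symbol, with coefficient $1$. In particular,
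\begin{align*}
b\langle\alpha_0,\ldots,\alpha_m\rangle&=\sum_{i=0}^{m-1}(-1)^i\langle\alpha_0,\ldots,\alpha_i+\alpha_{i+1},\ldots,\alpha_m\rangle\\
&\qquad+(-1)^m\langle\alpha_m+\alpha_0,\alpha_1,\ldots,\alpha_{m-1}\rangle,\\
B\langle\alpha_0,\ldots,\alpha_m\rangle&=\sum_{i=0}^m(-1)^{im}\langle e,\alpha_i,\ldots,\alpha_m,\alpha_0,\ldots,\alpha_{i-1}\rangle\qquad(\alpha_0\neq e),\\
\mu\langle\alpha_0,\ldots,\alpha_m\rangle&=\frac1{m!}\,\alpha_1\wedge\cdots\wedge\alpha_m.
\end{align*}
The parameter $t$ has disappeared, and $b$, $B$ and $\mu$ are maps defined on $W$.

If $\alpha_0=e$, then $\alpha_1+\cdots+\alpha_m=0$ and the wedge product vanishes. Hence $\mu B=0$. Also $\mu b=0$: if $w_i$ denotes $\alpha_1\wedge\cdots\wedge\alpha_m$ with the $i$-th factor omitted, then
\[ (m-1)!\,\mu b\langle\alpha_0,\ldots,\alpha_m\rangle=w_1+\sum_{i=1}^{m-1}(-1)^i(w_i+w_{i+1})+(-1)^mw_m=0. \]

\subsection{Its homology}

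Abbreviate $\langle-\alpha_1-\cdots-\alpha_m,\alpha_1,\ldots,\alpha_m\rangle$ to $[\alpha_1|\cdots|\alpha_m]$. These symbols span a closed subspace $\overline W_m=\Sch(\Z^n)^{\potimes m}$ of $W_m$, and $(\overline W,b)$ is the rapid decay bar complex of $\Z^n$. For distinct standard basis vectors $v_1,\ldots,v_m$ of $\Z^n$, put
\[ \eta(v_1\wedge\cdots\wedge v_m)=\sum_\sigma\sgn(\sigma)\,[v_{\sigma(1)}|\cdots|v_{\sigma(m)}]. \]
This defines $\eta:V\to W$ with $\mu\eta=1$. Moreover $b\eta=0$, since the inner faces cancel under adjacent transpositions and the two outer faces cancel under a cyclic shift.

\begin{proposition} \label{Proposition-Koszul}
The map $\mu:(W,b)\to V$ is an equivalence.
\end{proposition}

\begin{proof}
Replacing $e$ by $0$ is a chain retraction of $(W,b)$ onto $\overline W$. The quotient $W/\overline W$, on which only the inner faces survive, is contracted by
\[ \langle e,\alpha_1,\ldots,\alpha_m\rangle\mapsto-\langle e,0,\alpha_1,\ldots,\alpha_m\rangle. \]
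So $(W,b)$ is equivalent to $(\overline W,b)$.

Let $\Oo=A_0=C^\infty(\T^n)$, and let it act on $\C$ by evaluation at the identity, $u^\alpha\mapsto1$. We compare two resolutions of this module. The first is the bar resolution $\Oo\potimes\overline W_\bullet$. Its differential is the $\Oo$-linear extension of $b$, except that the first face of $[\alpha_1|\cdots|\alpha_m]$ is multiplied by $u^{\alpha_1}$. It is contracted by $u^{\alpha}[\alpha_1|\cdots|\alpha_m]\mapsto[\alpha|\alpha_1|\cdots|\alpha_m]$. The second is the Koszul resolution $\Oo\otimes V$, the $n$-fold tensor power of
\[ C^\infty(\T)\xrightarrow{\ u-1\ }C^\infty(\T). \]
This two-term complex is equivalent to $\C$, by means of the inclusion of the constants and the continuous homotopy $f\mapsto(f-f(1))/(u-1)$. Hence so is its tensor power.

By the comparison theorem of Section~\ref{Section-Comparison}, the two resolutions are $\Oo$-linearly equivalent. Apply $\C\potimes_\Oo-$, that is, set every coefficient $u^\alpha$ equal to $1$. The first becomes $(\overline W,b)$, and the second becomes $V$ with zero differential. So there is an equivalence $F:V\to(W,b)$. Since $\mu\eta=1$, the map $\mu$ is onto in homology. Then $\mu F$ is a surjective endomorphism of the finite-dimensional space $V$, hence invertible, and $\mu$ is an equivalence.
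\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-Main}(i)]
By Proposition~\ref{Proposition-Koszul} and Lemma~\ref{Lemma-Perturbation}, $\mu:W_\per\to V$ is an equivalence. Its homotopy inverse and the homotopies do not involve $t$, so they act pointwise on $C^0=C^\infty(J,W_\per)$. With Lemma~\ref{Lemma-Weights}, this shows that $\mu:C_\per(A_J)\to C^\infty(J,V)$ is an equivalence. The same argument with $t$ fixed applies to $\mu_t$. Taking transposes gives the statements about $\gamma$ and $\gamma_t$.
\end{proof}

\section{Integrating the connection} \label{Section-Integrating}

Let $\partial$ be the operator on $C^0=C^\infty(J,W_\per)$ which differentiates the coefficients of the symbols $\langle\alpha_0,\ldots,\alpha_m\rangle$. By \eqref{Equation-E}, applying $E$ to two neighbors amounts to multiplying them and inserting the scalar $-\kappa$. The definition $\nabla_{GM}=d/dt-S_E-\iota_E$ therefore gives
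\[ \nabla_{GM}=\partial+M,\qquad M=M_0+M_2, \]
where
\begin{align*}
M_0\langle\alpha_0,\ldots,\alpha_m\rangle&=-\sum_{i<l}\kappa(\alpha_i,\alpha_l)\,\langle\alpha_0,\ldots,\alpha_m\rangle\\
&\qquad+\sum\pm\kappa(\alpha_i,\alpha_{i+1})\,\langle e,\ldots,\alpha_i+\alpha_{i+1},\ldots\rangle,\\
M_2\langle\alpha_0,\ldots,\alpha_m\rangle&=-\kappa(\alpha_1,\alpha_2)\,\langle\alpha_0+\alpha_1+\alpha_2,\alpha_3,\ldots,\alpha_m\rangle.
\end{align*}
The first sum in $M_0$ is the derivative of the rescaling factor. The second is $-S_E$, with one term for each term of $S_E$, and $M_2=-\iota_E$. Thus $M_0$ preserves the degree and $M_2$ lowers it by two. Neither depends on $t$. Since $\nabla_{GM}$ and $\partial$ commute with $b+B$, the operator $M$ is a chain map of $W_\per$. Let $\overline M=\mu M\widetilde\eta$ be the map it induces on the homology $V$.

\begin{proposition} \label{Proposition-Doubling}
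We have $\overline M=-N$.
\end{proposition}

\begin{proof}
Define $\psi:W_\per\to W_\per$ by
\[ \psi\langle\alpha_0,\ldots,\alpha_m\rangle=\langle2\alpha_0,\ldots,2\alpha_m\rangle,\qquad 2e=e. \]
It commutes with $b$ and $B$, and $\mu\psi=2^m\mu$ on $W_m$. So the induced map $\overline\psi$ on $V$ is multiplication by $2^m$ on $\Lambda^m\C^n$. Each term of $M\langle\alpha_0,\ldots,\alpha_m\rangle$ is a quadratic form in the $\alpha_i$ times a symbol whose lattice entries are linear in the $\alpha_i$. Hence $M\psi=4\psi M$. For $v\in\Lambda^m\C^n$ it follows that
\[ \overline\psi\,\overline Mv=\tfrac14\,\overline M\,\overline\psi v=2^{m-2}\,\overline Mv. \]
So $\overline Mv$ lies in $\Lambda^{m-2}\C^n$, and is zero if $m<2$.

Let $m\geq2$. By Lemma~\ref{Lemma-Perturbation}, $\widetilde\eta(v)$ is $\eta(v)$ plus terms of higher degree. The component of $M\widetilde\eta(v)$ in degree $m-2$ is therefore $M_2\eta(v)$, and $\overline Mv=\mu M_2\eta(v)$. For a basis element $v=v_1\wedge\cdots\wedge v_m$ and $\omega\in\Lambda^{m-2}\g$, we get
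\begin{align*}
\omega(\overline Mv)&=-\frac1{(m-2)!}\sum_\sigma\sgn(\sigma)\,\kappa(v_{\sigma(1)},v_{\sigma(2)})\,\omega(v_{\sigma(3)}\wedge\cdots\wedge v_{\sigma(m)})\\
&=-(\Omega\wedge\omega)(v).
\end{align*}
In the last step, antisymmetrizing in $\sigma(1)$ and $\sigma(2)$ replaces $\kappa$ by $\frac12\Omega$, which leaves the usual formula for the wedge product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-Main}(ii) and (iii)]
Every class in $HP_\bullet(A_J)$ is represented by $\widetilde\eta f$ for a unique $f\in C^\infty(J,V)$, and
\[ \mu\nabla_{GM}\widetilde\eta f=f'+\overline Mf=f'-Nf. \]
For $\omega\in C^\infty(J,\Lambda^\bullet\g)$, the dual connection is then given by
\[ (\nabla^{GM}\gamma(\omega))(\widetilde\eta f)=\frac d{dt}\,\omega(f)-\omega(f'-Nf)=(\omega'+\Omega\wedge\omega)(f). \]
This proves (ii). The topological module automorphisms $f\mapsto\exp(-tN)f$ and $\omega\mapsto\exp(t\Omega)\wedge\omega$ carry the two connections to $d/dt$, so both are integrable. The isomorphisms in (i) commute with evaluation at each point of $J$. Hence the unique parallel sections through $v$ and $\omega$ at the point $s$ are $\exp((t-s)N)v$ and $\exp(-(t-s)\Omega)\wedge\omega$.
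\end{proof}

\section{Consequences for the Chern-Connes pairing}

For $x\in K_i(A_J)$, $i=0,1$, let $x_t\in K_i(A_t)$ be its value at $t$. For instance, $x$ may be a smooth family of idempotent or invertible matrices.

\begin{corollary}
For $\omega\in\Lambda^\bullet\g$ and $s,t\in J$,
\[ \langle[\gamma_t(\omega)],x_t\rangle=\sum_{p=0}^{\lfloor n/2\rfloor}\frac{(t-s)^p}{p!}\,\langle[\gamma_s(\Omega^{\wedge p}\wedge\omega)],x_s\rangle. \]
In particular, $\frac d{dt}\langle[\gamma_t(\omega)],x_t\rangle=\langle[\gamma_t(\Omega\wedge\omega)],x_t\rangle$.
\end{corollary}

\begin{proof}
By \eqref{Equation-ChernFlat} and Theorem~\ref{Theorem-Main}, the function $f=\mu(\ch x)$ satisfies $f(t)=\exp((t-s)N)f(s)$. Apply $\omega$ to both sides.
\end{proof}

As an illustration, take $n=2$, $\theta_{21}=1$ and $0\in J$, so that $t$ is the usual rotation parameter. Then $\gamma(\Omega)=-\frac12\tau_2$, where
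\[ \tau_2(a_0,a_1,a_2)=\frac1{2\pi i}\,\tau\big(a_0\delta_1(a_1)\delta_2(a_2)-a_0\delta_2(a_1)\delta_1(a_2)\big). \]
Parallel translation from $0$ to $t$ sends $[\tau]$ to $[\tau]+\frac t2[\tau_2]$ and fixes $[\gamma(\delta_1)]$, $[\gamma(\delta_2)]$ and $[\tau_2]$. For an idempotent matrix $P$ over $A_J$, the degree two part of $\ch P$ is $-2(P,P,P)+(e,P,P)$, and the corollary becomes
\[ \tau(P_t)=\tau(P_0)+t\,\tau_2(P_0,P_0,P_0), \]
with the matrix trace understood. These are the formulas obtained in \cite{Yashinski}.

\begin{remark}
The identity $\nabla^{GM}[\gamma(\omega)]=[\gamma(\Omega\wedge\omega)]$ is also proved in \cite{Yashinski} for other deformations with commuting derivations and an invariant parallel trace, without any assertion of integrability. Our argument uses the lattice, and does not cover that more general setting.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Burghelea} D. Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. \textbf{60} (1985), 354--365.

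\bibitem{CY} S. Chakraborty and M. Yamashita, \emph{Tracing cyclic homology pairings under twisting of graded algebras}, arXiv:1709.03337.

\bibitem{Connes} A. Connes, \emph{Noncommutative differential geometry}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{62} (1985), 257--360.

\bibitem{Elliott} G. A. Elliott, \emph{On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group}, Operator Algebras and Group Representations, Vol.~I, Pitman, 1984, 157--184.

\bibitem{ENN} G. A. Elliott, T. Natsume and R. Nest, \emph{Cyclic cohomology for one-parameter smooth crossed products}, Acta Math. \textbf{160} (1988), 285--305.

\bibitem{Getzler} E. Getzler, \emph{Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology}, Quantum Deformations of Algebras and Their Representations, Israel Math. Conf. Proc. \textbf{7}, 1993, 65--78.

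\bibitem{Helemskii} A. Ya. Helemskii, \emph{The Homology of Banach and Topological Algebras}, Kluwer, 1989.

\bibitem{Kleiman} S. L. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem{LP} A. Lindberg and B. Pym, \emph{Semiclassical Hodge theory for log Poisson manifolds}, arXiv:2408.16685.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem{Neshveyev} S. Neshveyev, \emph{Smooth crossed products of Rieffel's deformations}, arXiv:1307.2016.

\bibitem{Nest} R. Nest, \emph{Cyclic cohomology of non-commutative tori}, Canad. J. Math. \textbf{40} (1988), 1046--1057.

\bibitem{Rinehart} G. S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem{Treves} F. Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

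\bibitem{Yamashita} M. Yamashita, \emph{Monodromy of the Gauss-Manin connection for deformation by group cocycles}, J. Noncommut. Geom. \textbf{11} (2017), 1237--1265.

\bibitem{Yashinski} A. Yashinski, \emph{The Gauss-Manin connection and noncommutative tori}, arXiv:1210.4531.

\bibitem{YashinskiJNCG} A. Yashinski, \emph{The Gauss-Manin connection for the cyclic homology of smooth deformations, and noncommutative tori}, J. Noncommut. Geom. \textbf{11} (2017), 581--639.

\end{thebibliography}

\end{document}
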